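\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}

\title[Vanishing of structure constants]{Vanishing of structure constants\\ and developable curves in affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The saturation conjecture predicts which structure constants vanish in the representation ring of a simply laced group. It is known in types $A$ and $D$. We do not settle it in type $E$. Instead we prove a necessary condition for vanishing, uniform in the type and valid for Hecke algebras too. A vanishing structure constant produces a rational one-form with minimal nilpotent values all of whose iterated integrals are rational, and those of length greater than $2m$ are zero. Here $m\le 6$ is the largest coefficient of the highest root, so the bound is independent of the weights and of their number. It comes from a structure theorem for curves in the affine Grassmannian whose tangent vectors are minimal nilpotent.
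\end{abstract}

\section{Introduction}

Let $G$ be a simple, simply laced, adjoint group over $\CC$, with Lie algebra $\g$. Choose a maximal torus $T$ and a Borel subgroup containing it. Write $\Phi$ for the root system, $Q$ for the coroot lattice, $\theta$ for the highest root and $h$ for the Coxeter number. Let $m$ be the largest coefficient of $\theta$; thus $m=1,2,3,4,6$ in types $A,D,E_6,E_7,E_8$.

We identify roots with coroots by means of the invariant inner product for which they have squared length $2$. The dual group $\hat G$ is then the simply connected cover of $G$, and a dominant coweight $\mu$ of $G$ is the highest weight of an irreducible $\hat G$-module $V_\mu$. An element of $\g$ is \emph{minimal} if it is conjugate to a nonzero root vector.

For dominant coweights $\mu_\bullet=(\mu_1,\dots,\mu_r)$ with $\sum\mu_i\in Q$, consider three properties.

\medskip

${\bf Rep}(\mu_\bullet)$: The space $(V_{\mu_1}\otimes\cdots\otimes V_{\mu_r})^{\hat G}$ is nonzero.

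${\bf Hecke}(\mu_\bullet)$: We have $1\in Kt^{\mu_1}K\cdots Kt^{\mu_r}K$, where $K=G(\CC[[t]])$.

${\bf Horn}(\mu_\bullet)$: The property ${\bf Rep}(N\mu_\bullet)$ holds for some $N\ge1$.

\medskip

Kapovich, Leeb and Millson \cite{KLM} showed that each property implies the next. Haines \cite{H} gave a proof of the first implication using the fibers of convolution morphisms. In the same way he reproved its converse for ${\rm GL}_n$, a theorem of P.~Hall.

The saturation conjecture of Kapovich and Millson \cite{KM1} says that the three properties are equivalent. It was proved in type $A$ by Knutson and Tao \cite{KT}, for $D_4$ in \cite{KKM}, for $D_5$ and $D_6$ by Kiers \cite{Ki}, and for all $D_n$ in the preprint \cite{O}. In type $E$, the main theorem of \cite{KM2} shows that ${\bf Horn}(\mu_\bullet)$ implies ${\bf Rep}(N\mu_\bullet)$ for $N=36,144,3600$ respectively.

This work was aimed at the conjecture in type $E$, and it falls short of that aim. It does not lower these saturation factors either. What it proves is that the vanishing of a structure constant forces an identity whose length depends only on $G$.

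Fix distinct points $x_1,\dots,x_r\in\CC$, and put $C=\PP^1\setminus\{x_1,\dots,x_r\}$. For a regular $\g$-valued one-form $\varphi$ on $C$, define the iterated integrals
$$
I_0=1,\qquad I_n(z)=\int_\infty^z I_{n-1}\circ\ad\varphi .
$$
A priori these are multivalued functions on $C$ with values in ${\rm End}(\g)$.

\begin{theorem}\label{main}
Suppose that ${\bf Rep}(\mu_\bullet)$ or ${\bf Hecke}(\mu_\bullet)$ fails. Let $(g_1,\dots,g_r)\in G^r$ be general, and let $E$ be the modification of the trivial $G$-bundle on $\PP^1$ by $g_i(z-x_i)^{\mu_i}$ at each $x_i$. Then $\ad E\otimes\Omega^1_{\PP^1}$ has a section which is minimal at the generic point. For every such section $\varphi$, regarded as a one-form on $C$, all the $I_n$ are rational functions, and
$$
I_n=0\qquad\text{for } n>2m .
$$
\end{theorem}

Thus one nonzero iterated integral of length $13$, computed at a general point of $G^r$, suffices to prove ${\bf Rep}(\mu_\bullet)$ in any simply laced type.

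The proof has two steps. The first gives a bound which may depend on the weights.

\begin{prop}\label{poly}
Let $E$ be as in Theorem \ref{main}, with $(g_1,\dots,g_r)$ general, but with no assumption on ${\bf Rep}(\mu_\bullet)$ or ${\bf Hecke}(\mu_\bullet)$.

1. If $E$ is trivial, then ${\bf Rep}(\mu_\bullet)$ holds.

2. For every $\varphi\in H^0(\ad E\otimes\Omega^1_{\PP^1})$ there is an element $Y\in G(\CC[C][s])$ such that
$$
Y^{-1}d_zY=s\varphi,\qquad Y(\infty,s)=1 .
$$
\end{prop}

On setting $t=1/s$, we may regard $Y$ as a curve in the affine Grassmannian. The second step describes such curves.

Let $k$ be an algebraic closure of $\CC(z)$, with the derivation $\partial=d/dz$. Its field of constants is $\CC$. Extend $\partial$ to $k((t))$ coefficientwise. We call $Y\in G(k((t)))$ \emph{developable} if
$$
Y^{-1}\partial Y\in t^{-1}\phi+\g(k[[t]])
$$
for a minimal element $\phi\in\g(k)$.

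Let $\cB\subset\cB_k$ be the Bruhat--Tits buildings of $G$ over $\CC((t))$ and over $k((t))$. Both contain the apartment $A=X_*(T)\otimes\RR$, with origin $o$. For $b\in A$, let $H_b\subset G$ be the connected reductive subgroup with maximal torus $T$ and root system
$$
\Phi_b=\{\alpha\in\Phi\mid\alpha(b)\in\ZZ\}.
$$
It is the reductive quotient of the parahoric group $P_b$. Fix simple roots for $\Phi_b$. The corresponding fundamental coweights $\varpi_\alpha$ are taken in the real span of $\Phi_b$.

\begin{theorem}\label{structure}
Let $Y$ be developable, let $y=Y\cdot o\in\cB_k$, and let $b$ be the point of $\cB$ nearest to $y$. Multiply $Y$ on the left by an element of $G(\CC((t)))$ so that $b\in A$. Then there are $g\in P_b(k)$ and a simple root $\alpha$ of $\Phi_b$ such that
$$
y=g\cdot(b+\varpi_\alpha).
$$
Moreover, let $\bar g\in H_b(k)$ be the image of $g$. Then $\bar g^{-1}\partial\bar g$ has only $\varpi_\alpha$-weights $\ge-1$, and its component of weight $-1$ is minimal.
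\end{theorem}

So a developable curve has a canonical center in the building, and its generic position relative to that center is a single fundamental coweight. For a given $G$ there are only finitely many such coweights, however large a Schubert variety the curve was first given in.

\medskip

\noindent{\em Remark.} Polynomial solutions of equations such as the one in Proposition \ref{poly} are familiar from harmonic maps of finite uniton number \cite{U}. Burstall and Guest \cite{BG} put these in a normal form involving a sum of distinct fundamental coweights, and deduced bounds on the uniton number. Theorem \ref{structure} is of the same kind, and theirs is the closest earlier result that I know. Here a minimal tangent vector leaves only one coweight. Projecting to a convex subset of a building is a standard device in the theory of optimal destabilization, going back to Kempf and Rousseau. Invariants given by determinants of cohomology also appear in the proof of saturation by Derksen and Weyman \cite{DW}.

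\section{Review of Hecke modifications and buildings}

\subsection{Modifications along flags}

Write $\g=\bigoplus_j\g_{i,j}$ for the grading by $\mu_i$, and let $P_i$ be the parabolic subgroup with Lie algebra $\bigoplus_{j\le0}\g_{i,j}$. This is the stabilizer in $G$ of the point $t^{\mu_i}K$ of the affine Grassmannian. Hence the bundle in Theorem \ref{main} depends only on the point $F=(g_iP_i)_i$ of
$$
X=G/P_1\times\cdots\times G/P_r .
$$
We denote it by $E_F$. It is trivialized over $C$. Near $x_i$, with $u=z-x_i$, we have
\begin{equation}\label{local}
\ad E_F=\Ad(g_i)\Big(\bigoplus_j u^j\cO\otimes\g_{i,j}\Big).
\end{equation}
The trivial connection $d$ on $C$ is a logarithmic connection on $E_F$, with residue conjugate to $\mu_i$ at $x_i$.

By Grothendieck's theorem \cite{Gr}, $E_F$ is induced from $\cO(1)$ by a unique dominant coweight $\xi$. We have $\xi\in Q$, because $\sum\mu_i\in Q$. The coweight $\xi$ is constant on a dense open subset of $X$.

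\subsection{Lattices attached to points of the building}

We use standard facts from \cite{BT} and \cite{MP}. The building $\cB_k$ is a CAT(0) space, and $\cB$ is a complete convex subspace. So every point of $\cB_k$ has a unique nearest point in $\cB$.

For $x\in A$ and $c\in\RR$, let $\g_{x,c}\subset\g(k((t)))$ be the lattice topologically spanned by the spaces $t^n\g_\beta$ with
$$
\beta\in\Phi\cup\{0\},\qquad n+\beta(x)\ge c .
$$
The definition extends equivariantly to all $x\in\cB_k$. With this convention $t^\nu\cdot o=-\nu$ and $t\,\g_{x,c}=\g_{x,c+1}$.

Let $b\in A$. The group $P_b$ is pro-algebraic over $\CC$, and the Lie algebra of $P_b(k)$ is $\g_{b,0}$. The map $P_b\to H_b$ identifies $t^{-\beta(b)}\g_\beta$ with $\g_\beta$ for $\beta\in\Phi_b\cup\{0\}$. Every point of $\cB_k$ has the form $g\cdot(b+\gamma)$ with $g\in P_b(k)$ and $\gamma$ dominant for $\Phi_b$.

For $\gamma\in A$, let $R_\gamma\subset H_b$ be the parabolic subgroup whose roots satisfy $\beta(\gamma)\ge0$. For small $\epsilon>0$, the inverse image of $R_\gamma(k)$ in $P_b(k)$ fixes $b+\epsilon\gamma$.

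\subsection{Minimal elements}

The minimal elements together with $0$ form a closed cone in $\g$. A minimal element $f$ satisfies $(\ad f)^2\g\subset\CC f$, as one checks on a highest root vector. The same statements hold over $k$.

\section{Proof of Proposition \ref{poly}, Part (1)}

The bundle $\ad E_F(-1)$ has Euler characteristic zero, and it is acyclic exactly when $E_F$ is trivial. Its inverse determinant of cohomology is a line bundle $\mathcal D$ on $X$. This bundle has a canonical $G$-invariant section $\delta$, which vanishes exactly where $E_F$ is nontrivial. By assumption $\delta\ne0$.

Let $\mathcal L_\mu$ denote the homogeneous line bundle whose fiber at the base point has weight $\mu$. Its space of sections is $V_\mu$. Comparing the lattice (\ref{local}) with the standard one, we find that the $i$-th factor contributes the weight
$$
\sum_{\beta\in\Phi}\beta(\mu_i)\,\beta=2h\,\mu_i
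$$
to the fiber of $\mathcal D$ at the base point. Therefore
$$
\mathcal D\cong(\mathcal L_{\mu_1}\boxtimes\cdots\boxtimes\mathcal L_{\mu_r})^{\otimes2h}.
$$

We recall two facts about the stack of $\hat G$-bundles on $\PP^1$ (\cite{KNR}, \cite{LS}).
\begin{itemize}
\item Its Picard group is infinite cyclic, and the inverse determinant of cohomology for the adjoint representation is the $2h$-th power of the positive generator.
\item Each positive power of that generator has a one-dimensional space of sections.
\end{itemize}
On this stack, therefore, the canonical section is a $2h$-th power.

Since $\sum\mu_i\in Q$, the family $E_F$ lifts to a family of $\hat G$-bundles \'etale locally on $X$. Hence ${\rm div}(\delta)=2h\,D$ for an effective $G$-stable divisor $D$. As ${\rm Pic}(X)$ has no torsion, $\cO(D)\cong\boxtimes_i\mathcal L_{\mu_i}$. An equation for $D$ spans a $\hat G$-stable line in $\bigotimes_iV_{\mu_i}$. It is invariant because $\hat G$ is semisimple. \qed

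\section{Proof of Proposition \ref{poly}, Part (2)}

Choose a dense open subset $U\subset X$ over which all the $E_F$ are isomorphic to one bundle $E$. Let $\widetilde U$ be the scheme of pairs $(F,\iota)$ with $F\in U$ and $\iota:E\xrightarrow{\sim}E_F$. The fibers of $\widetilde U\to U$ are torsors under the smooth group ${\rm Aut}(E)$. By generic flatness we may shrink $U$ so that this map is smooth. Then the Kodaira--Spencer map $T_FX\to H^1(\ad E_F)$ is zero for every $F\in U$.

Let $\mathcal C$ be the finite-dimensional affine space of connections on $E$ with logarithmic poles at the $x_i$. We have a morphism
$$
\pi:\widetilde U\to\mathcal C,\qquad(F,\iota)\mapsto\iota^*d .
$$

\begin{lemma}\label{tangent}
Every $\varphi\in H^0(\ad E\otimes\Omega^1_{\PP^1})$ lies in the image of $d\pi$ at every point of $\widetilde U$.
\end{lemma}

\begin{proof}
Use $\iota$ to view $\varphi$ as a regular $\g$-valued one-form on $C$. Moving the $i$-th flag in the direction $v\in\g$ gives the class in $H^1(\ad E_F)$ represented by the constant $v$ on a punctured disc around $x_i$. Its Serre pairing with $\varphi$ is $\pm(v,\Res_{x_i}\varphi)$. These classes are zero, so every residue of $\varphi$ is zero.

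Thus $\varphi=d\psi$ for a regular function $\psi:C\to\g$. By (\ref{local}), the component of $\Ad(g_i)^{-1}\varphi$ in $\g_{i,j}$ has order at least $j$ at $x_i$. Integrating term by term, we get
$$
\psi=c_i+\psi_i\quad\text{near }x_i,
$$
where $c_i\in\g$ is constant and $\psi_i$ is a local section of $\ad E_F$.

Over the dual numbers $\CC[\varepsilon]$, let $F'$ be obtained from $F$ by applying $1+\varepsilon c_i$ to the $i$-th flag. The last formula shows that $1+\varepsilon\psi$ is an isomorphism $E_F\to E_{F'}$. It pulls $d$ back to $d+\varepsilon\varphi$. So $(F',(1+\varepsilon\psi)\circ\iota)$ is the required tangent vector.
\end{proof}

Let $Z$ be the closure of $\pi(\widetilde U)$. By the lemma, the constant vector field $\varphi$ is tangent to $Z$ on a dense subset. Hence $Z$ is stable under translation by $\CC\varphi$.

The constructible set $\pi(\widetilde U)$ is dense in $Z$ for the classical topology too. Its points have trivial monodromy, so all points of $Z$ do. Fix $(F,\iota)\in\widetilde U$. We conclude that $d+s\varphi$ has trivial monodromy on $C$ for every $s\in\CC$. The solution $Y$ of
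$$
Y^{-1}d_zY=s\varphi,\qquad Y(\infty,s)=1
$$
is therefore a holomorphic map $C\times\CC\to G$.

It remains to see that $Y$ is algebraic. In a local frame of $E_F$ at $x_i$, the connection $d+s\varphi$ is logarithmic, and its residue does not depend on $s$. The order of a meromorphic horizontal section is, up to sign, an eigenvalue of that residue. So the entries of $\Ad Y(\cdot,s)$ are rational functions whose pole orders are bounded independently of $s$.

In the finite-dimensional space of matrices with such entries, $\Ad Y(\cdot,s)$ is the unique solution of a linear system whose coefficients are polynomial in $s$. By Cramer's rule it is rational in $s$. It is also entire, hence polynomial. Since $\Ad$ is a closed embedding, $Y\in G(\CC[C][s])$. \qed

\section{Proof of Theorem \ref{structure}}

Write $y=g\cdot y_0$, with $g\in P_b(k)$, $y_0=b+\gamma$, and $\gamma$ dominant for $\Phi_b$. The point $y_0\in A$ lies in the orbit of $o$, so it is a coweight. In particular $\beta(\gamma)\in\ZZ$ for $\beta\in\Phi_b$. We have
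$$
Y=g\,t^{-y_0}\kappa\qquad\text{with }\kappa\in G(k[[t]]).
$$

Expand the logarithmic derivative of $g$ as
$$
g^{-1}\partial g=\sum_{\beta,n}\omega_{\beta,n}t^n,\qquad\omega_{\beta,n}\in\g_\beta(k),\quad\beta\in\Phi\cup\{0\}.
$$
This element lies in $\g_{b,0}$. Since $Y$ is developable, we also have
$$
\Ad(t^{y_0})(g^{-1}\partial g)\in t^{-1}\phi'+\g(k[[t]])
$$
with $\phi'$ minimal. So a nonzero term $\omega_{\beta,n}$ satisfies
\begin{equation}\label{two}
n+\beta(b)\ge0,\qquad n+\beta(y_0)\ge-1 .
\end{equation}
The terms with equality in the first place sum to $\bar\omega=\bar g^{-1}\partial\bar g$. Those with equality in the second place sum to $\phi'$.

Subtracting, we see that $\bar\omega$ has only $\gamma$-weights $\ge-1$ and that $\phi'$ has only $\gamma$-weights $\le-1$. The two elements have the same component $f$ of weight $-1$.

If $f\ne0$, it is the component of $\phi'$ along a face of the convex hull of the $T$-weights of $\phi'$. That face is cut out by a cocharacter, so $f$ is a limit of scalar multiples of $T$-conjugates of $\phi'$. Hence $f$ is minimal or zero.

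The simple roots of $\Phi_b$ take nonnegative integer values on $\gamma$. A root $\beta\in\Phi_b$ with $\beta(\gamma)=1$ therefore involves exactly one simple root $\alpha$ with $\alpha(\gamma)>0$. This $\alpha$ has coefficient $1$ in $\beta$, and $\alpha(\gamma)=1$. Let $M_\alpha^\pm$ be the sum of the spaces $\g_{\pm\beta}(k)$ over all such $\beta$ which involve $\alpha$. Then $f\in\bigoplus_\alpha M_\alpha^-$.

\begin{lemma}\label{block}
The element $f$ lies in a single summand $M_\alpha^-$.
\end{lemma}

\begin{proof}
We may assume $f\ne0$. Write $f=f_1+f_2$, where $0\ne f_1\in M_\alpha^-$ and $f_2$ lies in the sum of the other summands.

Consider the Levi subalgebra of ${\rm Lie}\,H_b$ whose simple roots are $\alpha$ and the simple roots vanishing on $\gamma$. The graded Jacobson--Morozov theorem in this subalgebra gives an $\mathfrak{sl}_2$-triple $(e_1,h_1,f_1)$, with $e_1\in M_\alpha^+$ and $h_1$ of $\gamma$-weight zero. Then $\ad h_1$ preserves each summand. Also $[e_1,f_2]=0$, because no root has simple coefficients of both signs. It follows that
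$$
(\ad f)^2e_1=[h_1,f]=-2f_1+[h_1,f_2].
$$

The left side is a multiple of $f$, so $[h_1,f_2]=-2f_2$. A nonzero vector killed by $e_1$ cannot have negative $h_1$-weight. Hence $f_2=0$.
\end{proof}

If $f\ne0$, let $\alpha$ be given by the lemma and put $\gamma'=\gamma-\varpi_\alpha$. If $f=0$, put $\gamma'=\gamma$. In both cases $\gamma'$ is dominant for $\Phi_b$, and $\bar\omega$ lies in the Lie algebra of $R_{\gamma'}(k)$.

The point $\bar gR_{\gamma'}$ of $(H_b/R_{\gamma'})(k)$ thus has derivative zero, so it is defined over $\CC$. Choose $g_0\in P_b(\CC)$ with the same image in this flag variety. For small $\epsilon>0$ we obtain
$$
g\cdot(b+\epsilon\gamma')=g_0\cdot(b+\epsilon\gamma')\in\cB .
$$
The distance from this point to $y$ is $|\gamma-\epsilon\gamma'|$. By the choice of $b$ it is at least $|\gamma|$. Therefore $(\gamma,\gamma')\le0$.

On the other hand, $\varpi_\alpha$ is a nonnegative combination of simple roots of $\Phi_b$, so $(\varpi_\alpha,\gamma')\ge0$. In both cases, then, $(\gamma,\gamma')\ge|\gamma'|^2$. We conclude that $\gamma'=0$.

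Finally $\gamma\ne0$, since the nonzero element $\phi'$ has only $\gamma$-weights $\le-1$. So $f\ne0$ and $\gamma=\varpi_\alpha$. This proves both assertions. \qed

\section{End of proof of Theorem \ref{main}}

We need one estimate on fundamental coweights of subsystems.

\begin{lemma}\label{width}
Let $\varpi$ be a fundamental coweight of an irreducible subsystem $\Psi\subset\Phi$, taken in the span of $\Psi$. Then $|\beta(\varpi)|\le m$ for all $\beta\in\Phi$.
\end{lemma}

\begin{proof}
If $\Psi=\Phi$, this is the definition of $m$.

In type $A$, the usual coordinates of $\varpi$ take the values $a$, $a-1$ and possibly $0$, for some $a\in(0,1)$. In type $D$, the subsystem $\Psi$ is a coordinate subsystem of type $A$ or $D$, up to changes of sign. So all coordinates of $\varpi$ have absolute value at most $1$. This settles the classical types.

In the exceptional types we use $|\beta(\varpi)|^2\le2|\varpi|^2$. The largest squared length of a fundamental coweight is at most $(l+1)/4$ for $A_l$. It is $l-2$ for $D_l$, $6$ for $E_6$ and $12$ for $E_7$. For a proper irreducible subsystem of $E_6$, $E_7$, $E_8$ we therefore have $|\varpi|^2\le3,6,12$ respectively. The lemma follows from $6<3^2$, $12<4^2$ and $24<6^2$.
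\end{proof}

Since ${\bf Rep}$ implies ${\bf Hecke}$ (\cite{KLM}; see the Remark in the introduction of \cite{H} for the residue field $\CC$), we may assume that ${\bf Rep}(\mu_\bullet)$ fails. By Proposition \ref{poly}, Part (1), the bundle $E$ is induced by a nonzero dominant $\xi\in Q$.

A nonzero element of $Q$ is not minuscule, so $\theta(\xi)\ge2$. The highest root line is a summand $\cO(\theta(\xi))$ of $\ad E$, and its tensor product with $\Omega^1_{\PP^1}$ has a nonzero section. This proves the existence assertion.

Now let $\varphi$ be any section which is minimal at the generic point, and take $Y$ from Proposition \ref{poly}, Part (2). Expanding the differential equation in powers of $s$ gives
$$
\Ad Y=\sum_{n\ge0}s^nI_n .
$$
So the $I_n$ are rational, and we must bound the degree of this polynomial.

With $t=1/s$, the element $Y$ is developable. Let $y=Y\cdot o$, and let $b\in\cB$ be the nearest point to $y$. By Theorem \ref{structure} and Lemma \ref{width}, there is an apartment containing $b$ and $y$ in which every root has absolute value at most $m$ on $y-b$. Hence
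\begin{equation}\label{sandwich}
\g_{b,m}\ \subset\ \g_{y,0}=\Ad(Y)\,\g(k[[t]])\ \subset\ \g_{b,-m}.
\end{equation}

The outer lattices are defined over $\CC$, because $b\in\cB$. The first inclusion says that $\Ad(Y)^{-1}$ carries the complex points of $\g_{b,m}$ to series with no negative powers of $t$. The coefficients of these series are regular functions on $C$. We may therefore put $z=\infty$, where $Y=1$, and we get $\g_{b,m}\subset\g(k[[t]])$.

The second inclusion in (\ref{sandwich}) now yields
$$
\Ad(Y)\,\g\ \subset\ \g_{b,-m}=t^{-2m}\g_{b,m}\ \subset\ t^{-2m}\g(k[[t]]).
$$
Thus $\Ad Y$ has degree at most $2m$ in $s$. \qed

\medskip

\noindent{\em Remark.} The property ${\bf Horn}(\mu_\bullet)$ has not been used above. To deduce the saturation conjecture from Theorem \ref{main}, one would have to show that, when ${\bf Horn}(\mu_\bullet)$ holds, a general configuration of flags carries no such one-form $\varphi$. I have not been able to prove this in type $E$.

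\end{document}
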